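\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Coind}{Coind}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\K}{\mathcal K}

\begin{document}
\title{Bordism, torus loop spaces and the existence of $T$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a closed manifold of dimension $n\ge 52$, and put $c=\lfloor\log_2 n\rfloor+2$. We prove that $M$ carries a $T$-structure in each of the following cases:

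(i) $M$ is stably parallelizable and $(c-1)$-connected;

(ii) $M$ bounds a manifold $W$ such that the pair $(W,M)$ is $c$-connected.

In particular these manifolds collapse with sectional curvature bounded below and have zero minimal entropy. In (ii) the fundamental group is arbitrary, and all Stein fillable contact manifolds of these dimensions are included. Both statements follow from one bordism criterion. Its proof rests on a vanishing theorem for the iterated Tate construction of a space of maps from a torus. We do not settle the general question whether every simply connected manifold of high dimension has a $T$-structure.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

All manifolds are smooth. We fix a closed connected manifold $M$ of dimension $n\ge 52$, write $\nu$ for its stable normal bundle, and set
\[
c:=\lfloor\log_2 n\rfloor+2 .
\]
A map is called $c$-connected if its homotopy fibres are $(c-1)$-connected.

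\subsection{Highly connected manifolds}

\begin{definition}
A \emph{$T$-structure} on a closed manifold is a finite open cover $(V_\alpha)$ with an effective action of a non-trivial torus on each $V_\alpha$. Each intersection $V_\alpha\cap V_\beta$ must be invariant under both actions, and the two actions must commute there. Fixed points are allowed.
\end{definition}

The notion goes back to Gromov \cite{Gr} and Cheeger--Gromov \cite{CG}. Paternain and Petean \cite{PP} proved that a closed manifold with a $T$-structure has the following two properties.
\begin{itemize}
\item It has metrics with sectional curvature $\ge-1$ and arbitrarily small volume.
\item Its \emph{minimal entropy} is zero: it has metrics of volume one whose geodesic flows have arbitrarily small topological entropy.
\end{itemize}
They also constructed $T$-structures on all simply connected $5$-manifolds. In dimension $4$, simply connected surfaces of general type have none, since their Yamabe invariant is negative \cite{Le}. This leaves the question whether every closed simply connected manifold of dimension at least $6$ has a $T$-structure. Our first result answers it for a class of manifolds in every large dimension.

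\begin{theorem}\label{theo:framed}
If $M$ is stably parallelizable and $(c-1)$-connected, then $M$ has a $T$-structure.
\end{theorem}

Without a framing we obtain the conclusion for a connected sum.

\begin{theorem}\label{theo:sum}
There is an integer $d\ge1$, depending only on $n$, with the following property. If $M$ is $c$-connected and its Pontryagin numbers vanish, for example if $n$ is odd, then the connected sum of $d$ copies of $M$ has a $T$-structure.
\end{theorem}

\begin{remark}
The constructions of \cite{PP} start from explicit models, supplied in dimension $5$ by Barden's classification, and combine them by connected sum. No classification is available in the range of Theorem \ref{theo:framed}, where the connectivity is only logarithmic in the dimension and long cup products occur.
\end{remark}

\subsection{Boundaries}

The next result makes no connectivity assumption on $M$ itself.

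\begin{theorem}\label{theo:boundary}
Let $M=\partial W$ with $W$ compact. If the pair $(W,M)$ is $c$-connected, then $M$ has a $T$-structure.
\end{theorem}

\begin{corollary}\label{cor:examples}
The following closed $n$-manifolds have $T$-structures, whatever their fundamental group:
\begin{enumerate}
\item Stein fillable contact manifolds;
\item doubles of compact $n$-manifolds with handles of index at most $n-c$.
\end{enumerate}
\end{corollary}

\begin{remark}
Some hypothesis on $(W,M)$ is needed. A null-bordant oriented hyperbolic manifold bounds a simply connected manifold, but it has positive simplicial volume and hence no $T$-structure \cite{PP}. We do not know whether $c$ can be replaced by a constant.
\end{remark}

\subsection{The bordism criterion}

Let $\xi$ be a stable vector bundle over a space $B$. A \emph{$\xi$-structure} on a manifold is a map to $B$ together with an isomorphism between the stable normal bundle and the pull-back of $\xi$. We write $\Omega_n(B;\xi)=\pi_n\Th(\xi)$ for the bordism group. A base point of $B$ induces a homomorphism $\Omega_n^{\rm fr}\to\Omega_n(B;\xi)$.

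\begin{theorem}\label{theo:main}
Suppose that $M$ has a $\xi$-structure whose underlying map $f\colon M\to B$ is $c$-connected. If its class lies in the image of $\Omega_n^{\rm fr}\to\Omega_n(B;\xi)$, in particular if it is zero, then $M$ has a $T$-structure.
\end{theorem}

\begin{remark}
This falls short of the question above in two ways: it does not reach manifolds of low connectivity that fail the bordism hypothesis, and that hypothesis forces the Pontryagin numbers to vanish. Moreover our $T$-structures have fixed points, so we make no claim about minimal volume under two-sided curvature bounds.
\end{remark}

\subsection{General principle of the proof}

As in the work of Gromov--Lawson \cite{GL} and Stolz \cite{St} on scalar curvature, we look for a good representative of a bordism class and then pass to $M$ by surgery. Following Kreck \cite{Kr}, the bordism theory is adapted to $M$. There are three steps.
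\begin{enumerate}
\item We try to retract a null-bordism onto $M$. We show that this is possible, after changing the null-bordism, outside about $\log_2 n$ transverse submanifolds of codimension two. The boundary $X$ of their neighbourhood is covered by commuting free circle actions.

The obstruction is a class of constant maps from a torus $T^N$. The Goodwillie tower of the mapping space is built from configurations in $T^N$, and fewer than $2^N$ points have too little symmetry to support such a class. Each circle costs one degree of connectivity, which explains the value of $c$.
\item We add one more circle and perform equivariant surgery on the pieces of $X$. This makes the map $X\to M$ connected up to the middle dimension.
\item The remaining handles lie in the middle dimensions. We rotate them in two normal directions, and modify the structure on $X$ so that this rotation is the only action near them.
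\end{enumerate}
Step (1) is an integral relative, with many circles, of Goodwillie's rational theorem on the periodic cyclic homology of free loop spaces \cite{Go1}. The idea in step (3) of replacing a circle action by a second, commuting one comes from the connected sum construction of \cite{PP}.

\subsection{Plan of the paper}

In \textbf{Section \ref{sec:toric}} we introduce toric bordisms. \textbf{Section \ref{sec:tate}} contains the vanishing theorem, and in \textbf{Section \ref{sec:existence}} we deduce from it that toric bordisms exist. In \textbf{Section \ref{sec:surgery}} we carry out the equivariant surgery. The main results are proved in \textbf{Section \ref{sec:proofs}}, using a proposition on local circle actions whose proof is given in \textbf{Appendix \ref{app}}.

\section{Toric bordisms}\label{sec:toric}

\subsection{Geometric set-up}

For a finite set $J$ we write $T^J=(S^1)^J$.

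\begin{definition}
Let $I$ be a finite set of \emph{colours}. A \emph{toric bordism} is a compact $(n+1)$-manifold with corners $P$ with the following structure.
\begin{enumerate}
\item Its boundary consists of a closed manifold, the \emph{outer boundary}, and of embedded faces $X_i$, $i\in I$, which are disjoint from the outer boundary. The faces may be empty or disconnected. Each $X_J:=\bigcap_{i\in J}X_i$ has codimension $|J|$, and we put $X_\emptyset:=P$.
\item Each $X_i$ carries a circle action preserving all $X_i\cap X_j$. These actions commute, and $T^J$ acts freely on $X_J$.
\end{enumerate}
We say that $P$ is a toric bordism \emph{over $M$} if its outer boundary is $M$ and it has a $\nu$-structure $g\colon P\to M$ extending the tautological one on $M$.
\end{definition}

Choose compatible equivariant collars, starting with the deepest faces. They give smooth functions $h_i\colon P\to[0,1]$, equal to $1$ exactly on $X_i$, and an extension of the $i$-th action to $U_i=\{h_i>0\}$ such that
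\begin{equation}\label{eq:setup}
\begin{gathered}
\text{each action preserves all $h_j$, the actions commute,}\\
\text{and $T^J$ acts freely on }\textstyle\bigcap_{i\in J}U_i .
\end{gathered}
\end{equation}
Let $\theta$ be a smooth function that vanishes on $[0,3/4]$, has positive derivative on $(3/4,1]$, and satisfies $\theta(1)=2$. The hypersurface $X=\{\sum_i\theta(h_i)=1\}$ is a smoothing of $\bigcup_i X_i$. We call it the \emph{inner boundary}, and regard $P$ as a bordism from $X$ to the outer boundary. Property \eqref{eq:setup} holds on $X$, and $\max_i h_i>3/4$ there.

\subsection{Toric bordisms from divisors}

\begin{lemma}\label{lem:blowup}
Let $Q$ be a compact $(n+1)$-manifold. Let $Z_i$, $i\in I$, be mutually transverse closed submanifolds of its interior, of codimension two and with complex normal bundles. Suppose that $Q\setminus\bigcup Z_i$ has an $\eta$-structure, for some stable bundle $\eta$. Then there is a toric bordism with colours $I$ and outer boundary $\partial Q$ to which the $\eta$-structure of $\partial Q$ extends.
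\end{lemma}

\begin{proof}
Replace each $Z_i$ by its normal circle bundle, that is, take the real oriented blow-up. Over $\bigcap_{i\in J}Z_i$ we obtain the fibre product of these circle bundles, on which $T^J$ acts freely. The result is homotopy equivalent to $Q\setminus\bigcup Z_i$ relative to $\partial Q$.
\end{proof}

\section{Vanishing of constant classes in torus loop spaces}\label{sec:tate}

\subsection{The iterated Tate construction}

Group actions on spectra are meant in the Borel sense. Let $C$ be a circle with standard representation $\lambda$, and let $E$ be a spectrum with $C$-action. Put
\[
\varphi_C(E):=(S^{2-\lambda}\wedge E)_{hC},
\]
and let $u\colon E\to\varphi_C(E)$ be the inclusion of the fibre over a point of $BC$. There are natural cofibre sequences
\[
\Sigma E_{hC}\xrightarrow{\ \rm Nm\ }E^{hC}\longrightarrow E^{tC},
\qquad
\Sigma E_{hC}\xrightarrow{\ \rm tr\ }E\xrightarrow{\ u\ }\varphi_C(E),
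\]
where $\rm tr$ is $\rm Nm$ followed by the forgetful map. The norm is an equivalence if $E$ is coinduced from the trivial group. See \cite[\S I.4]{NS} for the first sequence. The second, familiar from \cite{BHM}, is obtained by smashing $S^{-\lambda}\to S^0\to D(C_+)$ with $E$ and taking homotopy orbits. In particular $E^{hC}\to E\to\varphi_C(E)$ factors naturally through $E^{tC}$.

Now let $T=T^N$ act on $E$. Apply these functors to the last circle, then to the last but one, and so on. We obtain exact functors
\[
t(E)\qquad\text{and}\qquad \varphi(E)=\bigl(S^{2N-\lambda_1-\dots-\lambda_N}\wedge E\bigr)_{hT}.
\]
They have two properties that we shall use:
\begin{enumerate}
\item[(a)] the composite $E^{hT}\to E\xrightarrow{u}\varphi(E)$ factors naturally through $t(E)$;
\item[(b)] if $\pi_iE=0$ for $i\le n$, then $\pi_i\varphi(E)=0$ for $i\le n$.
\end{enumerate}

\begin{lemma}\label{lem:small}
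Let $H\subset T^N$ be a finite subgroup with $|H|<2^N$, and let $Z$ be a spectrum with $H$-action. Then $t(\Coind_H^TZ)=0$.
\end{lemma}

\begin{proof}
Write $T=T'\times C$, where $C$ is the last circle, and put $E=\Coind_H^TZ$.

Suppose that $H\cap C=1$, which is always so if $N=1$. Then $T/H$ is a finite free $C$-CW complex. As a $C$-spectrum, $E$ is therefore built in finitely many steps from spectra coinduced from the trivial group. Hence $E^{tC}=0$, and so $t(E)=0$.

Otherwise the image $H'$ of $H$ in $T'$ has order less than $2^{N-1}$. We have $E=\Coind_{H'\times C}^TZ'$ with $Z'=\Coind_H^{H'\times C}Z$. The outer coinduction is a limit over the finite complex $T'/H'$, so it commutes with the exact functor $(-)^{tC}$. Thus $E^{tC}=\Coind_{H'}^{T'}\bigl((Z')^{tC}\bigr)$, and we conclude by induction on $N$.
\end{proof}

\subsection{The Goodwillie tower}

For a space $F$ let $G(F)=\Sigma^\infty_+\Map(T,F)$, with $T$ acting by translation. Let $G\to P_wG$, $w\ge0$, be its Taylor tower \cite{Go2}. The tower is functorial in the \emph{unbased} space $F$, and $P_0G=\Sph$.

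If $F$ has a base point, Arone's theorem \cite{Ar,AK} identifies the layers:
\begin{equation}\label{eq:layer}
\fib\bigl(P_jG(F)\to P_{j-1}G(F)\bigr)\simeq
\Map_*\bigl(T^j/\Delta,\ \Sigma^\infty F^{\wedge j}\bigr)^{h\Sigma_j}.
\end{equation}
Here $T^j$ is the $j$-fold product of $T$ and $\Delta$ is the fat diagonal. The identification is natural in the source of the mapping space, hence $T$-equivariant. The tower converges if $F$ is $N$-connected.

\begin{lemma}\label{lem:tower}
Let $F$ be $N$-connected and let $w=2^N-1$. Then
\begin{enumerate}
\item the fibre of $G(F)\to P_wG(F)$ has no homotopy in degrees below $2^N$;
\item $t\bigl(\fib(P_wG(F)\to\Sph)\bigr)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements concern a single space $F$, so we may choose a base point.

The quotient $T^j/\Delta$ is obtained by collapsing the boundary of the Fulton--MacPherson compactification of the configuration space. It is therefore a finite $(T\times\Sigma_j)$-CW complex \cite{Il}, of dimension $jN$, and $\Sigma_j$ acts freely away from the base point. Since $F^{\wedge j}$ has no cells below dimension $j(N+1)$, the layer \eqref{eq:layer} has no homotopy below degree $j$. Together with convergence this gives (1).

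The stabilizer in $T\times\Sigma_j$ of a configuration projects isomorphically onto a subgroup $H\subset T$. This subgroup acts freely on the $j$ points of the configuration, so $|H|\le j$. The corresponding cell contributes to \eqref{eq:layer} a spectrum coinduced from $H$. For $j\le w$, Lemma \ref{lem:small} shows that $t$ kills the layer, and (2) follows.
\end{proof}

\subsection{The vanishing theorem}

Let $W$ be a compact $(n+1)$-manifold, and let $\overline W\to W$ be a fibration with fibres $F_x$ and with a section over $\partial W$. Let $Y\to W$ be the fibration with fibres $\Map(T,F_x)$. The torus acts on $Y$ over $W$, and the constant maps give an inclusion $\overline W\to Y$. We denote by $\Th(W)$, $\Th(\overline W)$ and $\Th(Y)$ the Thom spectra of the stable normal bundle $\nu_W$ and of its pull-backs. The section defines a class $[\partial W]\in\pi_n\Th(\overline W)$.

\begin{theorem}\label{theo:vanishing}
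If the fibres $F_x$ are $N$-connected and $2^N>n$, then $[\partial W]$ maps to zero in $\pi_n\varphi(\Th(Y))$.
\end{theorem}

\begin{proof}
Put $E_0=\fib(\Th(\overline W)\to\Th(W))$ and $E=\fib(\Th(Y)\to\Th(W))$. Since $\partial W$ bounds in $W$, its class lifts to some $z\in\pi_nE_0$. It suffices to show that $z$ dies in $\pi_n\varphi(E)$.

We have
\[
E=\operatorname*{colim}_{x\in W}\ S^{\nu_{W,x}}\wedge\fib\bigl(G(F_x)\to\Sph\bigr),
\]
with $\nu_W$ of virtual dimension zero. Let $E\to E'$ be obtained by replacing $G$ by $P_wG$, where $w=2^N-1$. By Lemma \ref{lem:tower}(1) and property (b), the map $\pi_n\varphi(E)\to\pi_n\varphi(E')$ is injective.

Since $W$ is a finite complex and $t$ is exact, Lemma \ref{lem:tower}(2) gives $t(E')=0$. Constant maps are fixed by $T$, so $E_0\to E'$ factors through $(E')^{hT}$. By property (a), the image of $z$ in $\pi_n\varphi(E')$ is zero.
\end{proof}

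\section{Existence of toric bordisms}\label{sec:existence}

\subsection{Retracting the null-bordism}

We assume the hypotheses of Theorem \ref{theo:main}. There is a $\xi$-bordism $W$ from $M$ to a framed manifold $M'$, which maps to a point $f(m_0)$ of $B$. Sending $M'$ to $m_0$ gives $\partial W=M\sqcup M'$ a $\nu$-structure.

\begin{proposition}\label{prop:retract}
There is a toric bordism with $c-1$ colours and outer boundary $M\sqcup M'$ to which this $\nu$-structure extends.
\end{proposition}

\begin{proof}
Put $N=c-1$, so that $2^N>n$. Let $\overline W$ be the homotopy pull-back of $W\to B\leftarrow M$. The fibres of $\overline W\to W$ are $N$-connected, and there is an evident section over $\partial W$. On $\overline W$ the pull-backs of $\nu_W$ and $\nu$ are identified.

The spectrum $\varphi(\Th(Y))$ is the Thom spectrum over $Y_{hT}$ of $\nu_W+\sum_i(\CC-L_i)$, where the $L_i$ are the tautological line bundles. By Theorem \ref{theo:vanishing} and the Pontryagin--Thom construction, $\partial W$ bounds a compact manifold $Q$ with the following data, all extending those on $\partial W$:
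\begin{itemize}
\item complex line bundles $L_1,\dots,L_N$, trivialized on $\partial Q$;
\item a $T$-equivariant map to $Y$ from the associated principal $T$-bundle;
\item an isomorphism $\nu_Q\cong\nu_W+\sum_i(\CC-L_i)$.
\end{itemize}
Extend the trivializations to generic sections of the $L_i$, with zero sets $Z_i$. On $Q\setminus\bigcup Z_i$ these sections trivialize the $L_i$ and the principal bundle. Evaluating at $1\in T$, we get a map
\[
Q\setminus\textstyle\bigcup Z_i\longrightarrow Y\longrightarrow\overline W\longrightarrow M
\]
which is covered by an isomorphism $\nu_Q\cong\nu$. Now apply Lemma \ref{lem:blowup}.
\end{proof}

\subsection{Framed manifolds}

\begin{lemma}\label{lem:framed}
Every closed framed $n$-manifold $M'$ is the outer boundary of a framed toric bordism with at most $\sqrt{(n+1)/2}$ colours.
\end{lemma}

\begin{proof}
The map $\Omega^{\rm fr}_n\to\Omega^U_n$ is zero, since its source is finite and its target is torsion-free. So $M'=\partial W'$, where the stable normal bundle of $W'$ is a complex bundle $\mathcal E$, of some rank $R$, which the framing trivializes on $M'$. Extend this trivialization to a section $s$ of $\operatorname{Hom}(\CC^R,\mathcal E)$ that is transverse to the rank strata. The matrices of corank $j$ have real codimension $2j^2$. Hence $s$ has corank at most $\sqrt{(n+1)/2}$ everywhere.

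In the space of $R\times R$ matrices, blow up successively the proper transforms of the loci of rank $\le0$, rank $\le1$, and so on. By \cite{Va} the result is a smooth variety with an action of $GL_R\times GL_R$, in which the singular matrices become a simple normal crossing divisor $D_1\cup\dots\cup D_R$. The component $D_j$ lies over the matrices of corank $\ge j$.

Perform this construction in each fibre of $\operatorname{Hom}(\CC^R,\mathcal E)$, and let $Q$ be the pull-back along $s$. Since $s$ is transverse to all orbits, $Q$ is a manifold and the $D_j$ pull back to mutually transverse submanifolds $Z_j$. These are empty for $2j^2>n+1$. Their complement is the subset of $W'$ where $s$ is invertible, which is framed by $s$. Apply Lemma \ref{lem:blowup}.
\end{proof}

Gluing the two toric bordisms along $M'$, and using the same colours for both, we obtain:

\begin{corollary}\label{cor:toric}
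Under the hypotheses of Theorem \ref{theo:main} there is a toric bordism over $M$ with at most $\max\{c-1,\sqrt{(n+1)/2}\}$ colours.
\end{corollary}

\section{Surgery on the faces}\label{sec:surgery}

Put $k=\lfloor(n-1)/2\rfloor$.

\begin{proposition}\label{prop:faces}
Let $P$ be a toric bordism over $M$ with colours $I$, where $|I|<k$. Then there is a toric bordism $P'$ over $M$ with one more colour such that $P'\to M$ is $(k+1)$-connected and its restriction $X'\to M$ to the inner boundary is $k$-connected.
\end{proposition}

\begin{proof}
Call the new colour $0$. We first define a fixed reference system:
\[
R_\emptyset=M,\qquad R_J=X_J\quad(\emptyset\ne J\subset I),\qquad
R_{J\cup\{0\}}=R_J\times S^\infty\quad(J\subset I).
\]
The $0$-th circle acts on $S^\infty$, so $T^J$ acts freely on each $R_J$. The inclusions of faces, the map $g$ and the projections give a commutative system of $T^{J'}$-equivariant maps $R_J\to R_{J'}$ for $J'\subset J$.

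Each $R_J/T^J$ carries a stable bundle $\nu_J$. For $J\subset I$ it is the stable normal bundle, and $\nu_{J\cup\{0\}}$ is the pull-back of $\nu_J$. The pull-backs of $\nu_J$ and $\nu_{J'}$ to $R_J/T^{J'}$ are compatibly identified. For colours in $I$ this uses the inward normals of the faces, the generators of the actions and the $\nu$-structure of $P$. For the colour $0$ it is tautological.

A \emph{marking} of a toric bordism $P'$ over $M$ with colours $I\cup\{0\}$ is a compatible system of equivariant maps $X'_J\to R_J$, together with $\nu_J$-structures on the quotients $Y'_J=X'_J/T^J$ that respect these identifications. For $J=\emptyset$ it is to be the given $\nu$-structure. The bordism $P$ is marked, with empty $0$-th face.

A $\nu_J$-surgery in the interior of $Y'_J$ yields a new marked toric bordism. This is clear for $J=\emptyset$. Otherwise let $\widehat C$ be the pull-back of $R_J\to R_J/T^J$ to the trace of the surgery. It is a bordism from $X'_J$ to some $X''_J$, and it is a product along the deeper faces. Let
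\[
\nabla=\Bigl\{x\in[0,\infty)^J:\ \sum x_i\le1\Bigr\},
\]
and let $\Delta$ be the face $\sum x_i=1$. Remove the neighbourhood $X'_J\times\nabla$ of the corner from $P'$. Along $X'_J\times\Delta$ glue in
\[
\widehat C\times\Delta\ \cup\ X''_J\times\nabla .
\]
For $i\in J$ the $i$-th face continues as $\{x_i=0\}$, and the other faces continue as products. The actions extend in the obvious way. The marking extends by projection to $\widehat C$, once the old marking has been made independent of the collar coordinates. Only the manifolds $Y'_{J'}$ with $J'\subset J$ are changed. We allow surgery on the empty set, which adds a sphere to $Y'_J$.

The dimension of $Y'_J$ is $n+1-2|J|$, and $R_J/T^J$ has a model with finite skeleta. By surgery below the middle dimension \cite[Theorem 1.2]{W1}, carried out in order of decreasing $|J|$, we make every map $Y'_J\to R_J/T^J$ be $(k+1-|J|)$-connected. The same then holds for $X'_J\to R_J$. The case $J=\emptyset$ is the first assertion.

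The inner boundary $X'$ is the homotopy colimit of the $X'_J$ over $J\neq\emptyset$, in which $X'_J$ occurs multiplied by a simplex of dimension $|J|-1$. So the map
\[
X'\longrightarrow\operatorname*{hocolim}_{J\ne\emptyset}R_J
\]
is $k$-connected. Each map $R_{J\cup\{0\}}\to R_J$ is a homotopy equivalence. The target is therefore equivalent to $R_{\{0\}}=M\times S^\infty\simeq M$, and the second assertion follows.
\end{proof}

\section{The middle dimensions and the proof of the main results}\label{sec:proofs}

\subsection{The remaining handles}

Put $q=n-k-2$.

\begin{lemma}\label{lem:ribbon}
Let $P$ be a toric bordism over $M$ with inner boundary $X$, satisfying the conclusion of Proposition \ref{prop:faces}. Then there are a compact $(k+3)$-manifold $V$, a codimension zero submanifold $A\subset\partial V$ and an embedding $e\colon A\times D^q\to X$ such that
\[
P\cong X\times[0,1]\ \cup_e\ V\times D^q .
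\]
\end{lemma}

\begin{proof}
The map $P\to M$ is an isomorphism on $\pi_j$ for $j\le k$. It restricts to the identity on $M$ and to a $k$-connected map on $X$. So both $(P,X)$ and $(P,M)$ are $k$-connected. By handle trading from both ends \cite{W2}, the bordism $P$ is obtained from $X\times[0,1]$ by attaching handles of index $k+1$ and $k+2$. Write them as
\[
(D^{k+1}\times D^2)\times D^q\qquad\text{and}\qquad(D^{k+2}\times D^1)\times D^q .
\]
The attaching spheres of the second kind meet the belt spheres $\partial(D^2\times D^q)$ of the first kind transversally in finitely many points. Move these points to distinct positions on the circles $\partial D^2\times\{0\}$.

By uniqueness of tubular neighbourhoods, we may arrange that near each such point the attaching region runs over the lower handle as $D^{k+1}\times(\text{arc})\times D^q$, by a product map that is the identity on $D^q$. A sign, if there is one, is absorbed by reversing the arc. The factor $D^q$ now splits off the union of all handles, and $V$ is the other factor.
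\end{proof}

We shall prove the following in Appendix \ref{app}.

\begin{proposition}\label{prop:engulf}
Let $X$ be a closed $n$-manifold with $N$ circle actions and functions $h_i$ satisfying \eqref{eq:setup} and $\max_ih_i>3/4$. Let $e\colon A\times D^N\times D^p\to X$ be an embedding of codimension zero, with $A$ compact, $p\ge3$ and $3p>n$. After an isotopy of $e$, there are a $T$-structure on $X$ and an open set $\Omega\supset\operatorname{im}e$ with a circle action $\rho$ such that:
\begin{enumerate}
\item on $\operatorname{im}e$, the action $\rho$ rotates the last two coordinates of $D^p$;
\item each set of the $T$-structure that meets $\Omega$ does so in a $\rho$-invariant set, on which its action is $\rho$.
\end{enumerate}
\end{proposition}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{theo:main}]
By Corollary \ref{cor:toric} and Proposition \ref{prop:faces} we may apply Lemma \ref{lem:ribbon} to a toric bordism with
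\[
N\le1+\max\bigl\{\lfloor\log_2n\rfloor+1,\ \lfloor\sqrt{(n+1)/2}\rfloor\bigr\}
\]
colours. For $n\ge52$ we have $n>6N+9$. Hence $p:=q-N\ge(n-3)/2-N$ satisfies $3p>n$. Write $D^q=D^N\times D^p$ and apply Proposition \ref{prop:engulf}.

The manifold $M$ is obtained from $X$ by removing the interior of $\operatorname{im}e$ and gluing in the closure $X^*$ of $\partial(V\times D^q)\setminus(A\times D^q)$. The rotation of the last two coordinates acts on $X^*$ and agrees with $\rho$ along the seam. Remove $\operatorname{im}e$ from the sets of the $T$-structure on $X$, and add the open set $(\Omega\setminus\operatorname{im}e)\cup X^*$ with this circle action. By Proposition \ref{prop:engulf}(2), the result is a $T$-structure on $M$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{theo:framed}, \ref{theo:sum}, \ref{theo:boundary} and Corollary \ref{cor:examples}]
For Theorem \ref{theo:framed} take $B$ to be a point. For Theorem \ref{theo:boundary} take $B=W$ and $\xi=\nu_W$.

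For Theorem \ref{theo:sum} let $B$ be the $c$-connected cover of $BO$. The group $\Omega_n(B;\xi)$ is finitely generated, and the Pontryagin numbers detect it modulo torsion. Let $d$ be the exponent of its torsion subgroup. The connected sum of $d$ copies of $M$ is $c$-connected and represents zero, so Theorem \ref{theo:main} applies.

A Stein domain $W$ has handles of index at most $(n+1)/2$, so $(W,\partial W)$ is $(n-1)/2$-connected. The double of $V$ is the boundary of $W=V\times[0,1]$. If $V$ has handles of index at most $n-c$, then $(W,\partial W)$ is $c$-connected. In both cases Theorem \ref{theo:boundary} applies.
\end{proof}

\appendix

\section{Local circle actions: proof of Proposition \ref{prop:engulf}}\label{app}

Let $\xi_i$ be the vector field generating the $i$-th action. We call an object \emph{invariant} if, for every $i$, it is invariant under $\xi_i$ on $\{h_i>\tau\}$. The threshold $\tau$ starts at $\tau_0=1/8$. It will be raised slightly a finite number of times, and it stays below $1/4$.

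Invariant objects are obtained by averaging. Let $\kappa$ be a cut-off function rising from $0$ to $1$ just above the current threshold. By \eqref{eq:setup}, the operators
\[
u\longmapsto\kappa(h_i)\cdot(\text{average of $u$ over the $i$-th circle})+(1-\kappa(h_i))\cdot u
\]
commute. Their composite produces invariant Riemannian metrics, and invariant bump functions supported near a given orbit or compact invariant set.

We enlarge $A$ slightly by an open collar whenever convenient. We write $s_1,\dots,s_N$ for the coordinates on $D^N$.

\subsection{Making the orbits normal to $A$}

Extend each $\xi_i$ from $\{h_i\ge\tau_0\}$ generically to a vector field $\hat\xi_i$ on $X$. The locus where the $\hat\xi_i$ are linearly dependent has dimension at most $N-1$. Since $\dim A=n-N-p$, we may assume that $\operatorname{im}e$ misses this locus.

The space of $N$-frames in $\RR^n$ is $(n-N-1)$-connected. So over $\operatorname{im}e$ there is a path $\Gamma_t$ of automorphisms of $TX$ with $\Gamma_0=1$ and $\Gamma_1(\partial/\partial s_i)=\hat\xi_i$.

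We use Gromov's theorem on directed embeddings in the form \cite[Theorem 4.4.1]{EM}; compare \cite{RS}. It says that a homotopy of the tangent planes of a submanifold can be approximated by the tangent planes of a $C^0$-small isotopy, near a slightly perturbed copy of any subpolyhedron of positive codimension. Apply it to the submanifold $A\times D^1$, where $D^1$ is the first coordinate of $D^p$, to the subpolyhedron $A$, and to the homotopy given by $\Gamma_t$.

The $\Gamma_t$-images of the other coordinate vectors remain a normal framing during the isotopy. We thus obtain an isotopy of the \emph{framed} submanifold $A$. After a further small change of framing,
\[
\partial/\partial s_i=\xi_i\qquad\text{along }A\cap\{h_i\ge\tau_0\}.
\]

\subsection{An invariant function}

We claim that near $A$ there is an invariant map $F$ to $\RR^p$ whose $1$-jet along $A$ is that of the projection to $D^p$.

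For $a\in A$ let $J=\{i:h_i(a)\ge\tau_0\}$. Take a flow box for $T^J$ at $a$ that misses $\{h_i\ge\tau_0\}$ for $i\notin J$, and whose transversal contains the nearby part of $A$. On the transversal choose a function with the required $1$-jet, and extend it constantly along the orbits. Extend a partition of unity on $A$ in the same way, and use it to add these functions. On a thin neighbourhood of $A$ the sum is the required $F$.

\subsection{Saturation}

For $y\in X$ put $T_y=T^{\{i\,:\,h_i(y)>\tau_0\}}$. Since the orbits are normal to $A$, there are $\eta>0$ and a thin open neighbourhood $O$ of $A$ with the following property. If $y\in O$, $t\in T_y$, $ty\in O$ and $|t|\le\eta$, then $|t|<\eta/3$ and $F(ty)=F(y)$. Here $|t|$ is the distance from $t$ to the identity.

Let $\widetilde O$ be the set of pairs $(t,y)$, with $y\in O$ and $t\in T_y$, modulo the relation
\[
(t,y)\sim(t',y')\iff ty=t'y'\ \text{ and }\ |t^{-1}t'|<\eta .
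\]
The gap between $\eta/3$ and $\eta$ makes this an equivalence relation with Hausdorff quotient. The charts $y\mapsto[t,y]$ make $\widetilde O$ a manifold containing $O$, and $j[t,y]=ty$ is a local diffeomorphism $j\colon\widetilde O\to X$. The actions lift to $\widetilde O$, and $F$ extends invariantly.

Let $Z=F^{-1}(0)\subset\widetilde O$. Raise the threshold, and let $\K\subset Z$ be the compact set swept out by the orbits $T^{\{i\,:\,h_i(a)\ge\tau\}}a$, $a\in A$. From now on we shrink $\widetilde O$ to neighbourhoods of $\K$ as needed.

\subsection{Normal crossings}

Orbits in $\widetilde O$ embed in $X$. So distinct points with the same image under $j$ lie on distinct orbits, and invariant functions take independent values at them. By parametric transversality we can add a small invariant function to $F$, moving $A$ accordingly, so that $j|_Z$ is self-transverse near $\K$. Since $3p>n$, it then has no triple points.

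After shrinking, all double points of $j$ are described by a free involution $\sigma$ with $j\sigma=j$, defined near the double points of $j|_{\K}$. Put $v=F$, $v'=F\circ\sigma$ and $L=\{v=v'=0\}$. Let $\ell$ be the nearest point projection to $L$ for the pull-back of an invariant metric on $X$. Then $(\ell,v,v')$ are equivariant coordinates near $L$, in which
\[
\sigma(\ell,v,v')=(\sigma\ell,v',v).
\]

Choose an equivariant retraction $r$ onto $Z$ which near the double points of $j|_{\K}$ is $(\ell,v,v')\mapsto(\ell,0,v')$. To get one, interpolate between this map and the nearest point projection to $Z$, along geodesics of $Z$ and with an invariant cut-off function. Shrink once more, so that $r$ has this form at every double point of $j$.

The map $(r,F)$ identifies a neighbourhood of $\K$ with an open subset of $Z\times\RR^p$. Let $\rho$ be the rotation of the last two coordinates of $\RR^p$. It commutes with the $\xi_i$. At a double point, $\rho$ moves only $v$ and $\sigma\rho\sigma$ moves only $v'$. So the rotations of the two sheets commute.

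\subsection{The cover}

Let $\K_1$ be a compact invariant neighbourhood of $\K$ in $Z$. Choose the following functions on $Z$, all supported in the interior of $\K_1$:
\begin{itemize}
\item finitely many invariant functions $u_\alpha$, with $j$ injective on the support of each, such that $\max_\alpha u_\alpha>1$ on $A$;
\item a function $\gamma$, not invariant, supported in $O\cap\{\max_\alpha u_\alpha>1\}$, such that $\gamma>1$ on $A$.
\end{itemize}

We make three changes, each by means of an invariant cut-off function with thin support, and each arbitrarily small in $C^0$. Near the double points of $j|_{\K_1}$ we replace $u_\alpha$ and $\gamma$ by their composites with $\ell$. Near the images of these points we replace $h_i$ by $h_i\circ\ell$. Near $j(\K_1)$ we then replace $h_i$ by $h_i\circ r$; this is single-valued on $X$ because $\ell\circ r=\ell$. We keep the same names for the new functions. The $u_\alpha$ and $h_i$ are still invariant.

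Regard $u_\alpha$ and $\gamma$ as functions on the tube $\mathcal T=\K_1\times\{|F|<3\delta\}$. For small $\delta$, all double points of $j|_{\mathcal T}$ lie where these functions depend only on $\ell$. Consequently:
\begin{enumerate}
\item[($\ast$)] along the $\rho$-orbit of any sheet, the functions $h_i$ are constant, and so are the functions $u_\alpha$, $\gamma$ and $|F|$ of both sheets.
\end{enumerate}
Define
\[
D=\bigcup_\alpha j\{u_\alpha\ge\tfrac12,\ |F|\le2\delta\},\qquad
D'=\{\gamma\ge\tfrac12,\ |F|\le\delta\}.
\]
For small $\delta$ we have $D'\subset O$, so $j$ is injective on $D'$. Also $j(D')\subset D$. Let $D''$ be the closed set of points of $\mathcal T\setminus D'$ that map into $j(D')$. Our cover consists of the open sets
\begin{align*}
V_i&=\{h_i>\tfrac12\}\setminus D&&\text{with the action of }\xi_i,\\
V_\alpha&=j\bigl(\{u_\alpha>\tfrac14,\ |F|<3\delta\}\setminus D''\bigr)&&\text{with the action of }\rho .
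\end{align*}
For small $\delta$, the map $j$ is injective on the set defining $V_\alpha$, so the second action is well defined.

The $V_i$ cover $X\setminus D$. The $V_\alpha$ cover $D$, because the points of $D'$ themselves are never removed. By ($\ast$), the rotation on $V_\alpha$ preserves $V_\alpha$ and its intersection with every other set of the cover.

On $\{h_i>1/2\}$, the action of $\xi_i$ preserves the $h_j$, the set $D$ and the sets $j\{u_\alpha>1/4,\ |F|<3\delta\}$. The parts removed from the latter lie in $D$. So $\xi_i$ preserves $V_i$ and its intersection with every other set. All the actions commute on overlaps, and we have a $T$-structure.

Finally let $\Omega=j\{\gamma>1/2,\ |F|<\delta\}$. It meets no $V_i$. Since $D''$ was removed, it meets each $V_\alpha$ only in the sheet of $D'$, where the action is $\rho$. This is property (2).

Near $A$, the manifold $Z$ is a thickening of $A$ in the directions $s_1,\dots,s_N$. The product structure $(r,F)$ therefore gives a small embedding of $A\times D^N\times D^p$ into $\Omega$ with property (1). Its normal framing along $A$ is that of $e$, up to the isotopies already made. By uniqueness of tubular neighbourhoods it is isotopic to $e$. \qed

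\end{document}
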